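\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Wilson loops and intersection forms with\\local coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fr\o yshov's theorem on definite intersection forms
with local coefficients, and weaken one of its hypotheses. The instanton moduli
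spaces are cut down by averaged traces of holonomy, which pass to the limit
when bubbling occurs.
\end{abstract}

\section{Introduction}

Donaldson \cite{D1,D2} showed that a definite intersection form of a closed,
oriented, smooth $4$--manifold is {\em standard}, that is, diagonalizable over
$\Z$. His proof, like the later one of Fintushel and Stern \cite{FS}, detects
the form through the instantons with stabilizer $\mathrm U(1)$. Fr\o yshov
\cite{Fr} found that $\SO(3)$--instantons with stabilizer $\Z/2$, the {\em
twisted reducibles}, detect intersection forms with local coefficients in a
similar way. The purpose of this paper is to give a simpler proof of his result.

Throughout, $X$ is a compact, connected, oriented, smooth $4$--manifold bounded
by an integral homology sphere $Y$. A {\em $\Z$--bundle} is a bundle of infinite
cyclic groups. For a $\Z$--bundle $\ell\to X$, let $Q_{X,\ell}$ be the
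unimodular form on $H^2(X;\ell)/\text{torsion}$ given by the cup product. We
write $b_j(X;\ell)$ for the Betti numbers and $b^+(X;\ell)$ for the number of
positive eigenvalues of $Q_{X,\ell}$, omitting $\ell$ when it is trivial. Put
\[\tau(X):=b_1(X;\Z/2)-b_1(X).\]

Let $(\CF^*,d)$ be the instanton Floer cochain complex of $Y$ over $\Z/2$, with
cohomology $\HF^*(Y;\Z/2)$; see \cite{Fl,D4,Fr0}. Its generators are the
irreducible critical points of the perturbed Chern--Simons functional. Let
$\theta$ be the trivial connection, and let $\check M(\alpha,\beta)$ be the
finite set of index one trajectories from $\alpha$ at $-\infty$ to $\beta$ at
$+\infty$, modulo translation. Then $d$ and the map $\delta:\CF^4\to\Z/2$ are
given by
\[d\alpha=\sum_{\beta\ne\theta}\#\check M(\alpha,\beta)\,\beta,\qquad
\delta\alpha=\#\check M(\alpha,\theta).\]
One has $\delta d=0$, and $\delta_0:\HF^4(Y;\Z/2)\to\Z/2$ denotes the induced
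map.

\begin{thm}[Fr\o yshov]\label{thm:F}
Let $\ell\to X$ be a non-trivial $\Z$--bundle such that $Q_{X,\ell}$ is negative
definite and not standard, and such that $H^2(X;\ell)$ has no element of
order~$4$. If $\tau(X)+b^+(X)\le2$, then $\delta_0\ne0$.
\end{thm}

Our proof gives somewhat more. Let $\Lambda$ be a non-standard, negative
definite, unimodular lattice. The vectors of square $-1$ span an orthogonal
summand, whose complement $\hat\Lambda$ is non-zero and unimodular. If all
squares in $\hat\Lambda$ were divisible by $4$, then all products would be even,
which is impossible. So we can define
\[k(\Lambda):=\min\{-x^2\mid x\in\hat\Lambda,\ x^2\not\equiv0\bmod4\}\ \ge\ 2.\]

\begin{thm}\label{thm:main}
Theorem~\ref{thm:F} remains true if the inequality is replaced by
\[\tau(X)+b^+(X)\le2k-2,\qquad\text{where }k=k(Q_{X,\ell}).\]
\end{thm}

Since $k\ge2$, this contains Theorem~\ref{thm:F}.

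\medskip
{\bf Remarks.} {\bf(i)} For $-E_8$ one has $k=2$ and the two theorems agree. For
the negative Leech lattice one has $k=6$, and the bound becomes $10$.

{\bf(ii)} As $\HF^*(S^3;\Z/2)=0$, removing a ball turns either theorem into a
diagonalization theorem for closed manifolds. For closed manifolds there is also
a Seiberg--Witten approach, due to Nakamura \cite{N}. He assumes instead that
$w_1(\ell)^2$ lifts to a torsion class with coefficients in $\ell$, and his
argument does not involve $\delta_0$. We know of no earlier proof of
Theorem~\ref{thm:F} other than the original one.

\medskip
We keep the plan of \cite{Fr}. After surgery one finds a $2k$--dimensional
moduli space containing an odd number of twisted reducibles associated to
$\ell$. It is cut down to a $1$--manifold by sections of $2k-1$ real line
bundles attached to loops, and the ends are counted. The difficulty is to keep
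this $1$--manifold away from all other reducibles, including those which appear
after bubbling. In \cite{Fr} each section is localized near one or two loops,
and its equations are lost when a bubble lands there. The line bundles are
therefore extended over certain reducibles in the orbit space, sections with
prescribed behaviour near the reducibles are constructed, and a case analysis
shows that a suitable section always survives.

We use explicit sections instead, built from the trace of the holonomy averaged
over a tube of parallel loops. The trace is bounded and almost every loop misses
the bubbles, so by dominated convergence {\em no equation is ever lost}. It then
suffices to choose the sections generically. This replaces the constructions of
Sections 3, 6 and 7 of \cite{Fr} and the case analysis of Section 8, and it is
the reason for the better bound. Moreover, our sections are odd functions near
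the twisted reducibles being counted. A Borsuk--Ulam argument therefore applies
whether or not these points are regular, and the local perturbations of
\cite[Section 5]{Fr} are not needed.

Averaged holonomy is familiar from the perturbations of Floer \cite{Fl} and
Taubes \cite{T}. That such perturbations pass to the limit under bubbling is
used in \cite[Section 5.5]{D4} and \cite[Section 3]{K}; other perturbations with
this property appear in \cite{D3,FL}. The action of $H^1(X;\Z/2)$ behind our
sign rule is also well known, see for instance \cite{RS}. Our contribution is to
use these functions for cutting down.

Section~\ref{sec:local} contains two preliminary steps taken from \cite{Fr}.
Section~\ref{sec:wilson} introduces the functions and proves their two main
properties. Section~\ref{sec:moduli} states the standard analytic facts we rely
on and lists the reducibles, again following \cite{Fr} for the count.
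Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Whatever we take
from \cite{Fr} is reproved here.

\section{Local coefficients and lattices}\label{sec:local}

Every $\Z$--bundle $m\to X$ is trivial over $Y$. The number
\begin{equation}\label{eqn:Delta}
\Delta(X):=b_0(X;m)-b_1(X;m)+b^+(X;m)
\end{equation}
does not depend on $m$ (cf.\ \cite[p.\,587]{KM1}). Indeed, close up $X$ with a
simply connected manifold $X_1$. On the closed manifold, $d^*+d^+$ with
coefficients in $m\otimes\R$ has index $-\Delta(X)-b^+(X_1)$, and by the index
theorem twisting with a flat line bundle does not change the index.

\begin{lemma}\label{lem:surgery}
Let $\ell\to X$ be a non-trivial $\Z$--bundle with $b^+(X;\ell)=0$. By surgery
on circles one can obtain a manifold $X'$ with a non-trivial $\Z$--bundle
$\ell'$, and an isomorphism $H^2(X';\ell')\cong H^2(X;\ell)$ preserving
intersection forms, such that
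\[b_1(X';\ell')=0,\qquad b_1(X';\Z/2)=\tau(X)+b^+(X)+1.\]
\end{lemma}

\begin{proof}
Let $p:\tilde X\to X$ be the connected double covering defined by $\ell$. The
coefficient sequence $0\to\Z\to p_*\Z\to\ell\to0$ shows that
$H_1(\tilde X;\Z)\to H_1(X;\ell)$ is onto, because the transfer is injective on
$H_0$. So if $b_1(X;\ell)>0$, there are an embedded circle $C$ in the interior
of $X$, a trivialization of $\ell|_C$, and a class $\xi\in H^1(X;\ell)$ with
$\la\xi,C\ra=1$. Let $X_0$ be the exterior of $C$ and
$X'=X_0\cup(D^2\times S^2)$. Extend $\ell|_{X_0}$ to a bundle $\ell'\to X'$,
which is again non-trivial. With these coefficients, the pairs $(X,X_0)$ and
$(X',X_0)$ give $H^1(X)=H^1(X_0)$ and exact sequences
\begin{gather*}
0\to H^2(X)\to H^2(X_0)\to\Z\xrightarrow{\ a\ }H^3(X),\\
0\to H^1(X')\to H^1(X_0)\xrightarrow{\ b\ }\Z\to H^2(X')\to H^2(X_0)\to0.
\end{gather*}
Here $a(1)$ is dual to $[C]\in H_1(X,Y;\ell)$, which has infinite order since
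$H_1(Y)=0$, and $b$ is evaluation on $C$. Thus $a$ is injective, $b$ is onto,
and $H^2(X)\cong H^2(X_0)\cong H^2(X')$. The intersection forms agree, because
every class in $H^2(X)$ has a representative vanishing near $C$.

The second sequence shows that $b_1(\,\cdot\,;\ell)$ drops by one. So does
$b_1(\,\cdot\,;\Z/2)$, by the same argument with $\xi$ reduced modulo $2$. After
$b_1(X;\ell)$ such steps the first number is zero. The second is then
$\tau(X)+b_1(X)-b_1(X;\ell)$, which equals $\tau(X)+b^+(X)+1$ by
\eqref{eqn:Delta}.
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $\Lambda$ and $k=k(\Lambda)$ be as in the introduction, and let
$c\in\hat\Lambda$ have square $-k$. If $v\in c+2\Lambda$ and $-v^2\le k$, then
$v=\pm c$.
\end{lemma}

\begin{proof}
The component of $v$ in $\hat\Lambda$ has square congruent to $-k$ modulo $4$.
By minimality of $k$ it follows that $v\in\hat\Lambda$ and $v^2=-k$. Hence
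$(c+v)/2$ and $(c-v)/2$ are orthogonal vectors in $\hat\Lambda$ whose squares
add up to $-k$. One of these squares is not divisible by $4$ and so equals $-k$.
The other vector is then zero.
\end{proof}

\section{$\SO(3)$--connections and Wilson functions}\label{sec:wilson}

Let $E\to X$ be an oriented Euclidean $3$--plane bundle, and let $\cC$ be the
separable affine Banach space of continuous orthogonal connections in $E$.
Automorphisms of $E$ will be of class $C^1$. We regard $\Sp(1)\subset\HH$ as the
double covering of $\SO(3)$, acting on $\operatorname{Im}\HH$ by conjugation.

The pointwise lifts to $\Sp(1)$ of an automorphism $u$ form a double covering of
$X$, whose class we call $\eta(u)\in H^1(X;\Z/2)$. This class is also defined
when $u$ is given only outside a finite set $S$, since removing $S$ does not
change $H^1$. If $u$ is the half-turn about a line subbundle $\mu\subset E$,
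then its lifts are the unit vectors of $\mu$, so
\begin{equation}\label{eqn:eta}
\eta(u)=w_1(\mu).
\end{equation}

Fix $e\in H_1(X;\Z/2)$. A {\em tube} of class $e$ is an embedding
$q:S^1\times D^3\to X$ whose core represents $e$, together with a trivialization
of $q^*E$. In this trivialization any $A\in\cC$ is a $1$--form with values in
$\mathfrak{so}(3)=\mathfrak{sp}(1)$, so it has a holonomy $\Hol_x(A)\in\Sp(1)$
around $S^1\times\{x\}$. Set
\[\chi_q(A):=\int_{D^3}\re\Hol_x(A)\,dx.\]
This is a smooth function on $\cC$. Each of its derivatives is bounded, since
the derivatives of $\Hol_x$ are iterated integrals in which $A$ enters only
through unit quaternions.

By the Lindel\"of property there are tubes $q_1,q_2,\dots$ of class $e$ such
that the sets $\{\chi_{q_j}\ne0\}$ cover $\{\chi_q\ne0\}$ for every tube $q$ of
class $e$. Let $C_j>0$ bound $\chi_{q_j}$ and its first $j$ derivatives. A {\em
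Wilson function of class $e$} is a sum
\[f=\sum_ja_j\chi_{q_j},\qquad\|f\|:=\sum_jC_j|a_j|<\infty.\]
The coefficient sequences form a separable Banach space $\cF_e$, and the
evaluation map $\cF_e\times\cC\to\R$ is smooth.

\begin{prop}\label{prop:limit}
Let $f\in\cF_e$.
\begin{description}
\item[(i)] $f(u(A))=(-1)^{\la\eta(u),e\ra}f(A)$ for every $A\in\cC$ and every
automorphism $u$.
\item[(ii)] Let $A_\nu,A\in\cC$ and let $S\subset X$ be finite. Suppose there
are automorphisms $u_\nu$ of $E|_{X\setminus S}$ such that $u_\nu(A_\nu)\to A$
uniformly on compact subsets of $X\setminus S$. Then $|f(A_\nu)|\to|f(A)|$.
\end{description}
\end{prop}

\begin{proof}
(i) Along a circle $S^1\times\{x\}$ of a tube, $u$ lifts to a path
$\tilde u:[0,1]\to\Sp(1)$ with $\tilde u(1)=(-1)^{\la\eta(u),e\ra}\tilde u(0)$,
and $\Hol_x(u(A))=\tilde u(1)\Hol_x(A)\tilde u(0)^{-1}$. Take real parts.

(ii) Put $\epsilon_\nu=(-1)^{\la\eta(u_\nu),e\ra}$. In each tube all but
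finitely many circles miss $S$. For these the same computation gives
$\epsilon_\nu\re\Hol_x(A_\nu)\to\re\Hol_x(A)$. Since $|\re\Hol_x|\le1$,
dominated convergence yields $\epsilon_\nu f(A_\nu)\to f(A)$.
\end{proof}

\begin{prop}\label{prop:nonzero}
If every $f\in\cF_e$ vanishes at $A\in\cC$, then $A$ preserves a line subbundle
$\mu\subset E$ with $\la w_1(\mu),e\ra=1$.
\end{prop}

\begin{proof}
We have $\chi_q(A)=0$ for all tubes of class $e$. Shrinking a tube to its core
shows that the holonomy around any embedded loop of class $e$ in the interior
lifts to an imaginary quaternion. By approximation this holds for all piecewise
smooth loops of class $e$.

Identify a fibre $E_z$ with $\operatorname{Im}\HH$. Let $H\subset\Sp(1)$ consist
of all lifts of holonomies around loops based at $z$. Let $H_0\subset H$ be the
normal subgroup coming from loops which are zero in $H_1(X;\Z/2)$; it contains
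all squares. The real span $R$ of $H_0$ is a subalgebra of $\HH$ normalized by
$H$. If $g\in H$ comes from a loop of class $e$, then $\re(gH_0)=0$, hence
\[\re(gR)=0.\]
So $R\ne\HH$, and $R$ has dimension $2$ or $1$.

If $R=\R\oplus\R y$ with $y$ imaginary, then $H$ preserves the line $\R y$, and
$g$ reverses it because $g$ is orthogonal to $1$ and $y$. If $R=\R$, then every
holonomy in $\SO(3)$ has square $1$. The holonomies therefore commute and are
simultaneously diagonalizable, and the half-turn $g$ reverses one of the three
axes. In both cases parallel transport of the line gives $\mu$.
\end{proof}

\section{Moduli spaces and reducibles}\label{sec:moduli}

Let $W=X\cup([0,\infty)\times Y)$, with a metric which is a product on the end
and on a collar of $Y$ in $X$. Since $W$ is homotopy equivalent to a
$3$--complex, $\SO(3)$--bundles over $W$ are classified by $w_2$. A connection
in such a bundle is {\em reducible} if it preserves a line subbundle, or
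equivalently if it has a non-trivial stabilizer.

\subsection{The metric}

Let $m\to W$ be a $\Z$--bundle and $\mu=m\otimes\R$. As $Y$ is a homology
sphere, the real class of each $v\in H^2(W;m)$ has a unique $L^2$ harmonic
representative $\omega_v\in\Omega^2(W;\mu)$. These forms decay exponentially,
and integration of wedge products gives the intersection form
\cite[Section 4]{APS}. If $b^+(W;m)=0$ they are all anti-self-dual. The next
lemma is a routine variant of \cite[Corollary 4.3.15]{DK}.

\begin{lemma}\label{lem:metric}
After a generic change of the metric in a ball, $\omega_v$ is not anti-self-dual
for any $m$ with $b^+(W;m)>0$ and any non-torsion $v\in H^2(W;m)$.
\end{lemma}

\begin{proof}
There are countably many pairs $(m,v)$, and each excludes a closed set of
metrics. We show that this set has no interior. Suppose $\omega=\omega_v$ is
anti-self-dual, and let $\sigma\in\Omega^+(W;\mu)$ be a non-zero $L^2$ harmonic
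form. By unique continuation there is a bundle map $\rho:\Lambda^-\to\Lambda^+$
supported in the ball with $\int\la\rho\omega,\sigma\ra\ne0$. Deform the metric
so that the anti-self-dual forms become the graph of $t\rho$, with $t\ne0$. If
the new representative $\omega_t$ of $v$ is anti-self-dual, then
$\omega_t=\phi_t+t\rho\phi_t$ with $\phi_t\in\Omega^-(W;\mu)$. Pairing the exact
form $\omega_t-\omega$ with itself and with $\sigma$ gives
\[\|\phi_t-\omega\|_{L^2}=|t|\,\|\rho\phi_t\|_{L^2},\qquad
\int\la\rho\phi_t,\sigma\ra=0.\]
For small $t$ these contradict the choice of $\rho$.
\end{proof}

\subsection{Standard facts about instantons}\label{subsec:facts}

Fix such a metric and an $\SO(3)$--bundle $E\to W$. An {\em instanton} is a
solution of
\[F_A^++\fp(A)=0\]
which converges along the end, up to gauge, to a critical point over $Y$. Here
$\fp$ is the sum of two small generic holonomy perturbations. The first comes
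from the perturbation defining $\CF^*$, cut off in the collar
\cite[Section 5.5]{D4}, \cite[Section 3]{KM2}. The second is built from loops in
$X$ and has compact support in the interior of $X$ \cite[Section 3]{K}.

We arrange that {\em $\fp$ vanishes at all reducible connections}. Each term of
a holonomy perturbation is obtained by applying a conjugation invariant or
equivariant function to a tuple of holonomies with a common base-point. We admit
only functions which vanish near all tuples preserving a common line in $\R^3$.
This does not affect the transversality arguments, which take place at
irreducible connections. Indeed, by compactness of $\mathbb{RP}^2$ an
irreducible connection has finitely many holonomies with no common invariant
line. These may be added to any tuple, and near the enlarged tuple the function
is unrestricted.

Let $M_s(\alpha)$ be the space of instantons with limit $\alpha$ and index
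(expected dimension) $s$, modulo {\em all} automorphisms of $E$, and let
$M_s^*(\alpha)$ be its irreducible part. We use the usual weighted $L^p_1$
spaces with $p>4$, so restriction to $X$ takes values in $\cC$. A reducible
instanton has limit $\theta$, the only reducible critical point. We need the
following general facts, which underlie the definition of relative Donaldson
invariants. See \cite[Chapters 3--5]{D4} and \cite[Chapter 4]{DK}, and
\cite{K,KM2} for the perturbations.

\begin{description}
\item[(A) Regularity.] $M_s^*(\alpha)$ is cut out transversely and is a smooth
$s$--manifold. The limit $\alpha$ determines $s$ modulo $8$. For $\alpha=\theta$
one has $s=-2p_1-3\Delta(X)$, where $p_1$ is the relative Pontryagin number.

\item[(B) Unique continuation.] A line subbundle of $E|_X$ preserved by an
instanton $A$ extends to one preserved by $A$ over $W$. (Put $A$ in temporal
gauge and extend the half-turn $u$ about the subbundle constantly along the end.
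Then $A$ and $u(A)$ are gradient lines which agree at one time, hence at all
times; see \cite[Proposition 8.6]{SW}.)

\item[(C) Compactness.] Every sequence in $M_s(\beta)$ has a subsequence
$[A_\nu]$ with a {\em weak limit} $[A]\in M_{s'}(\alpha)$, where $s'\le s$. This
means that there are a finite set $S$ and automorphisms $u_\nu$ of
$E|_{W\setminus S}$ with $u_\nu(A_\nu)\to A$ uniformly on compact subsets of
$W\setminus S$. (Bubbling preserves $w_2$, so the limit can be placed in $E$.)
Each bubble contributes at least $8$ to $s-s'$, each trajectory that breaks off
at least $1$, and each break at $\theta$ a further $3$. If $s'=s$, the
subsequence converges in $M_s(\beta)$. If $s'=s-1$, then $\alpha\ne\theta$ and
the subsequence chain-converges to a point of
$M_{s-1}(\alpha)\times\check M(\alpha,\beta)$.

\item[(D) Gluing.] Let $\alpha\ne\theta$. The part of $M_s(\beta)$ near a pair
$([A],B)\in M_{s-1}(\alpha)\times\check M(\alpha,\beta)$ is parametrized by
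$U\times(t_0,\infty)$, where $U$ is a neighbourhood of $[A]$. As $t\to\infty$,
the restrictions to $X$ of the family $U\times\{t\}$ converge to those of the
family $U$, in suitable gauges and in the $C^1$ sense on $U$.

\item[(E) Local model.] Let $A$ be an instanton of index $s$ with finite
stabilizer $\Gamma$. The cohomology groups of its deformation complex satisfy
$\dim H^1_A-\dim H^2_A=s$. On a ball about $0\in H^1_A$ there are a smooth
$\Gamma$--equivariant family of connections $A_a$ with $A_0=A$ and a smooth
$\Gamma$--equivariant map $\psi$ to $H^2_A$, such that $a\mapsto[A_a]$
identifies $\psi^{-1}(0)/\Gamma$ with a neighbourhood of $[A]$ in the moduli
space. The stabilizer of $A_a$ is that of $a$, and $\psi$ is a submersion at $a$
whenever $A_a$ is a regular instanton.
\end{description}

\subsection{The reducibles}\label{subsec:red}

From now on $\ell$ is a non-trivial $\Z$--bundle with $b_1(X;\ell)=0$ whose form
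is negative definite and non-standard. Thus $\Delta(X)=0$. Let $T$ be the
torsion subgroup of $H^2(W;\ell)$, and put $\Lambda=H^2(W;\ell)/T$ and
$k=k(\Lambda)$. Choose $c\in H^2(W;\ell)$ mapping to a vector of square $-k$ in
$\hat\Lambda$.

Let $m$ be any $\Z$--bundle and $\mu=m\otimes\R$. The fibration
$B\mathrm O(2)\to B\mathrm O(1)$ has a section and fibre $K(\Z,2)$. By
obstruction theory, Euclidean plane bundles $L$ with an isometry
$\det L\cong\mu$ therefore correspond bijectively to their twisted Euler classes
$v\in H^2(W;m)$. Write $L_v$ for the bundle with class $v$. Connections in $L_v$
form an affine space over $\Omega^1(W;\mu)$, and their curvatures are exactly
the closed forms representing $-2\pi v$. The $\SO(3)$--bundle
$E_v:=\mu\oplus L_v$ has
\begin{equation}\label{eqn:w2}
w_2(E_v)=w_1(m)^2+(v\bmod2).
\end{equation}
We take $E:=E_c$.

\begin{prop}\label{prop:red}
A reducible instanton in $E$ preserves exactly one line subbundle. Say that it
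has {\em type} $m$ if this subbundle is isomorphic to $m\otimes\R$. Then, up to
gauge equivalence:
\begin{description}
\item[(i)] There are countably many instantons of each non-trivial type. Those
of trivial type form countably many affine lines of connections.
\item[(ii)] There are exactly $|2T|$ instantons of type $\ell$ and index at most
$2k$. All of them lie in $M_{2k}(\theta)$.
\end{description}
\end{prop}

\begin{proof}
As $\fp$ vanishes on reducibles, the reducible instantons are induced by the
connections in $L_v$ with curvature $-2\pi\omega_v$, for those pairs $(m,v)$
such that $E_v\cong E$ and $\omega_v$ is anti-self-dual. They have $p_1=v^2$,
hence index $-2v^2$. The pair $(\ell,c)$ occurs, so by (A) we always have
$v^2\equiv-k\not\equiv0\bmod4$. In particular the curvature is non-zero
somewhere, and its axis there determines the preserved subbundle.

(i) For a pair which occurs, Lemma~\ref{lem:metric} gives $b^+(W;m)=0$. Since
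$\Delta(X)=0$, we get $b_1(W;m)=b_0(W;m)$, which is $1$ for trivial $m$ and $0$
otherwise. Two connections in $L_v$ with equal curvature differ by a closed
$\mu$--valued $1$--form, and an exact form $d\xi$ is removed by the gauge
transformation $\exp\xi$. So each pair contributes one line or one point.

(ii) For $m=\ell$ every $\omega_v$ is anti-self-dual. By \eqref{eqn:w2} and the
Bockstein sequence, $E_v\cong E$ if and only if $v\in c+2H^2(W;\ell)$. An
instanton of type $\ell$ determines $v$ up to $\mathrm{Aut}(\ell)=\{\pm1\}$, so
these instantons correspond bijectively to the pairs $\pm v$ in this coset. By
Lemma~\ref{lem:lattice}, the index is at most $2k$ precisely when $\pm v$ and
$\pm c$ agree in $\Lambda$. The index is then $2k$, and exactly one of $v$ and
$-v$ lies in $c+2T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $n=2k-1\ge3$. By Lemma~\ref{lem:surgery} we may assume that
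\[b_1(X;\ell)=0,\qquad b_1(X;\Z/2)\le n.\]
We use the bundle $E$ and the moduli spaces of Section~\ref{sec:moduli}. Since
$T$ has no element of order $4$, the number $|2T|$ is odd.

\subsection{Choosing the functions}

The classes on which $w_1(\ell)$ takes the value $1$ span $H_1(X;\Z/2)$. Choose
a spanning list $e_1,\dots,e_n$ of such classes, with repetitions allowed. Then
$w_1(\ell)$ is the only class taking the value $1$ on every $e_i$. Consider
\[f=(f_1,\dots,f_n)\in\cF:=\cF_{e_1}\times\dots\times\cF_{e_n},\]
and write $f(A)$ for $f(A|_X)\in\R^n$. By Proposition~\ref{prop:limit}(i), gauge
transformations change the $f_i$ only by signs. So $f$ is a section of a flat
$n$--plane bundle over each $M_s^*(\alpha)$, and it has a well-defined closed
zero set $Z_s(\alpha)\subset M_s(\alpha)$.

\begin{lemma}\label{lem:generic}
A generic $f\in\cF$ is transverse to zero on every $M_s^*(\alpha)$, and vanishes
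at no reducible instanton of type other than $\ell$.
\end{lemma}

\begin{proof}
If $A$ is an irreducible instanton, then $f\mapsto f(A)$ maps $\cF$ onto $\R^n$,
by (B) and Proposition~\ref{prop:nonzero}. The Sard--Smale theorem \cite{S} now
gives the first assertion.

For $m\not\cong\ell$ let $I=\{i\mid\la w_1(m),e_i\ra=0\}$. Then $|I|\ge1$, and
$|I|=n\ge3$ if $m$ is trivial. An instanton $A$ of type $m$ preserves only one
line subbundle over $X$, by (B) and Proposition~\ref{prop:red}. Hence
$f\mapsto(f_i(A))_{i\in I}$ is onto, by Proposition~\ref{prop:nonzero}. These
instantons form countably many families of dimension less than $|I|$, by
Proposition~\ref{prop:red}(i). So the Sard--Smale theorem gives the second
assertion too.
\end{proof}

Fix such an $f$. By the lemma and Proposition~\ref{prop:red}(ii), the only
reducible zeros of $f$ with index at most $2k$ are among the $|2T|$ points of
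type $\ell$ in $M_{2k}(\theta)$. Away from these points, $Z_s(\alpha)$ is a
manifold of dimension $s-n$ for $s\le2k$. In particular,
\begin{equation}\label{eqn:empty}
Z_s(\alpha)=\emptyset\qquad\text{for all $\alpha$ and all $s<2k-1$.}
\end{equation}

\subsection{Boundary points}

Let $[A]\in M_{2k}(\theta)$ have type $\ell$, and let $\lambda\subset E$ be the
preserved line bundle. A non-trivial element of the stabilizer is a rotation
about $\lambda$. It must be the half-turn $u$, since any other rotation would
orient $\lambda$. The $u$--invariant part of the deformation complex is
\[\Omega^0(W;\lambda)\xrightarrow{\ d\ }\Omega^1(W;\lambda)
\xrightarrow{\ d^+\ }\Omega^+(W;\lambda),\]
with no perturbation term because $\fp$ vanishes on reducibles. It is acyclic,
since $b_0$, $b_1$ and $b^+$ all vanish for $\ell$. Thus $u$ acts as $-1$ on
$H^1_A$ and $H^2_A$. In the local model (E), consider
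\[\Phi(a):=(\psi(a),f(A_a))\in H^2_A\oplus\R^n.\]
This maps a ball in $\R^{N+1}$ to $\R^N$, where $N=\dim H^2_A+n$. It is {\em
odd}, by \eqref{eqn:eta}, Proposition~\ref{prop:limit}(i) and the choice of the
$e_i$. The quotient $\Phi^{-1}(0)/\pm1$ is a neighbourhood of $[A]$ in
$Z_{2k}(\theta)$.

Every zero $a\ne0$ of $\Phi$ is an irreducible instanton, so it is a transverse
zero by (A) and Lemma~\ref{lem:generic}. Choose a small regular value $\epsilon>0$
of $|a|$ on the $1$--manifold $\Phi^{-1}(0)\setminus\{0\}$. On the sphere
$|a|=\epsilon$, the map $\Phi$ defines a transverse section of the sum of $N$
copies of the tautological line bundle over $\mathbb{RP}^N$. The top
Stiefel--Whitney class of this sum is non-zero, so the section has an odd number
of zeros.

Remove from $Z_{2k}(\theta)$ the part $|a|<\epsilon$ around each of the $|2T|$
points $[A]$, taking these parts to have disjoint closures. What remains is a
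closed subset $Z'$ of $M_{2k}(\theta)$, which is a $1$--manifold with an odd
number of boundary points.

\subsection{Ends}

Take a sequence in $Z_s(\beta)$, where $s\le2k$ and $\beta$ is any critical
point. By (C), a subsequence has a weak limit $[A]$ of index $s'\le s$.
Proposition~\ref{prop:limit}(ii) gives $f(A)=0$, so $s'\ge2k-1$ by
\eqref{eqn:empty}. Therefore either the subsequence converges in $Z_s(\beta)$,
or $s=2k$ and it chain-converges to a point of
\begin{equation}\label{eqn:ends}
\coprod_{\alpha\ne\theta}Z_{2k-1}(\alpha)\times\check M(\alpha,\beta).
\end{equation}

In particular each $0$--manifold $Z_{2k-1}(\alpha)$ is compact, and we can set
\[h:=\sum_{\alpha\ne\theta}\#Z_{2k-1}(\alpha)\,\alpha.\]
By (A) and additivity of the index, trajectories from a contributing $\alpha$ to
$\theta$ have index $1$ modulo $8$. This says that $h\in\CF^4$.

The points of $Z_{2k-1}(\alpha)$ are transverse zeros of $f$, and $f$ depends
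only on restrictions to $X$. So by (D) and the implicit function theorem, each
point of \eqref{eqn:ends} is the limit of exactly one end of $Z_{2k}(\beta)$. We
have just seen that the complement of these ends is compact.

For $\beta\ne\theta$ the $1$--manifold $Z_{2k}(\beta)$ has no boundary, so its
number of ends is even. Hence $dh=0$. For $\beta=\theta$ the $1$--manifold $Z'$
has an odd number of boundary points, so its number of ends is odd. Hence
$\delta h=1$, and $\delta_0[h]\ne0$. \qed

\end{document}
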